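\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{On the number of monochromatic monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every $r$-colored tournament with more than $k^r$ vertices has a monochromatic directed path with $k$ edges. This extends the Erd\H{o}s--Szekeres theorem on monotone subsequences. We ask how many such paths there must be and show that their minimum density is $k^{-(r-1)k}$, up to a factor of $\exp(O(\sqrt{k \log kr}))$ and also up to a factor that does not depend on $r$. The underlying estimate holds for every number of vertices, and it remains true when cliques are counted in place of paths in one of the colors. Consequently, we determine, for all $n$ and up to a factor of $e^{o(k)}$, the minimum number of chains and antichains with $k+1$ elements in an $n$-element poset, which was asked for by Samotij and Sudakov, and the minimum number of monotone subsequences of length $k+1$ in a sequence of $n$ vectors of any fixed dimension. For two colors, we reduce the error in the number of paths to a factor of $k$.
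\end{abstract}

\section{Introduction}

A Ramsey-type theorem guarantees one copy of a pattern in every structure of some size $N$. By averaging over substructures of size $N$, it also guarantees many copies in every larger structure. The resulting bound is usually far from the truth, and the correct number of copies is known in few cases. For cliques in edge-colored complete graphs, even its exponential order is open.

We study this counting problem for the theorem of Erd\H{o}s and Szekeres~\cite{ErSz35}, by which any $k^2+1$ numbers contain a monotone subsequence of length $k+1$. Myers~\cite{My02} conjectured that, among sequences of $n$ numbers, the fewest such subsequences are obtained by arranging $k$ increasing runs of nearly equal lengths in decreasing order. In this arrangement, about a $k^{-k}$ proportion of all subsequences of length $k+1$ are monotone, whereas averaging guarantees only about $(ek)^{-k}$. Myers settled the case $k=2$ using the formula of Goodman~\cite{Go59}. Balogh et al.~\cite{BaHu15} settled the case $k=3$ for large $n$, and Bastos and Coregliano~\cite{BaCo16} proved the asymptotic form of the conjecture for layered permutations. Samotij and Sudakov~\cite{SaSu15} proved the conjecture for large $k$ and $n \le k^2 + ck^{3/2}/\log k$. They also posed the corresponding problem for arbitrary posets, and they asked for a better lower bound on the density, noting that their theorem improves on averaging only by a factor of $2^{\Theta(\sqrt{k})}$.

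The results on sequences and on posets are both instances of one theorem. Chv\'atal~\cite{Ch72} and Gy\'arf\'as and Lehel~\cite{GyLe73} showed that if the edges of a tournament with $k^r+1$ vertices are colored with $r$ colors, then there is a monochromatic directed path with $k$ edges. Transitive tournaments give monotone paths in ordered complete graphs; general bounds on Ramsey multiplicities in that setting appear in~\cite{HeMa26}. We shall work with arbitrary tournaments.

A \emph{$k$-walk} in a directed graph is a sequence $v_0 \to v_1 \to \dots \to v_k$. If there are no monochromatic directed cycles, which is the case for sequences, then monochromatic walks are paths. In general, only $O_k(n^k)$ of the $k$-walks in an $n$-vertex tournament repeat a vertex, so the distinction does not affect densities.

\begin{prob}
  \label{prob:main}
  Given $k$, $r$, and $n$, find the minimum number $w_{k,r}(n)$ of monochromatic $k$-walks in an $r$-colored tournament with $n$ vertices.
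\end{prob}

To cover posets, we treat the last color differently. A \emph{homogeneous configuration} is either a monochromatic $k$-walk in one of the colors $1, \ldots, r-1$ or a set of $k+1$ vertices all of whose edges have color $r$. Let $h_{k,r}(n)$ be the minimum number of homogeneous configurations in an $r$-colored tournament with $n$ vertices. As every tournament has a Hamilton path, $h_{k,r}(n) \le w_{k,r}(n)$.

For an upper bound, split $n$ vertices as evenly as possible into $k^{r-1}$ parts, indexed by the words in $[k]^{r-1}$. Order the vertices so that the parts appear in lexicographic order, and direct all edges forwards. An edge between two parts gets color $c$ if their words first differ in the $c$th letter, and an edge inside a part gets color $r$. For $c<r$, the $c$th letter increases along each edge of color $c$, so there is no $k$-walk in this color. Therefore, if the parts have sizes $n_1, n_2, \ldots$, then
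\begin{equation}
  \label{eq:upper}
  h_{k,r}(n) \le w_{k,r}(n) \le t_{k,r}(n) := \sum_i \binom{n_i}{k+1}.
\end{equation}
The value conjectured by Myers is $t_{k,2}(n)$.

\subsection{Our results}

We show that this construction is nearly optimal for all values of the three parameters. Throughout, $k, r \ge 2$, logarithms are natural, and for $n > k^r$ we write
\[
\ell = \left\lfloor \frac{n-1}{k^{r-1}} \right\rfloor - k \ge 0.
\]
If $\ell = 0$, then $h_{k,r}(n) = t_{k,r}(n) = n-k^r$; see~\eqref{eq:trivial} and~\eqref{eq:t-upper} below. Our main result covers all larger $n$.

\begin{thm}
  \label{thm:main}
  There is an absolute constant $C$ such that the following holds. If $\ell \ge 1$ and $s = \min\{\ell, k\}$, then
  \[
  h_{k,r}(n) \ge t_{k,r}(n) \cdot \exp\left( -C \sqrt{s \cdot \min\{s, \log kr\}} \cdot \log\frac{5k}{s} \right).
  \]
\end{thm}

Since $\sqrt{s}\log(5k/s) = O(\sqrt{k})$, the theorem gives, for every $n$,
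\begin{equation}
  \label{eq:uniform}
  h_{k,r}(n) \ge t_{k,r}(n) \cdot \exp\left(-O\left(\sqrt{k \cdot \min\{k, \log kr\}}\right)\right).
\end{equation}
The estimate is also meaningful close to the Ramsey threshold, where $t_{k,r}(n)$ is much smaller than $e^k$. Indeed, $t_{k,r}(n) \ge \binom{k+s}{s-1} \ge (1+k/s)^{s-1}$, and so $h_{k,r}(n) = t_{k,r}(n)^{1-o(1)}$ whenever $s/\log kr \to \infty$.

Let $\mu_{k,r}$ be the limit, as $n \to \infty$, of the minimum number of monochromatic directed paths with $k$ edges divided by $\binom{n}{k+1}$. This ratio is non-decreasing in $n$ by averaging, which gives $\mu_{k,r} \ge \binom{k^r+1}{k+1}^{-1}$. That bound misses the upper bound $k^{-(r-1)k}$ by a factor of $e^k k^{r-O(1)}$. We remove both the exponential dependence on $k$ and the dependence on $r$.

\begin{cor}
  \label{cor:density}
  We have
  \[
  \exp\left(-O\left(\sqrt{k \cdot \min\{k, \log kr\}}\right)\right) \le k^{(r-1)k} \mu_{k,r} \le 1.
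  \]
  For each fixed $k$, the quantity $k^{(r-1)k}\mu_{k,r}$ tends to a positive limit as $r \to \infty$.
\end{cor}

The first assertion follows from~\eqref{eq:upper} and~\eqref{eq:uniform}. For the second, take $k$ copies of an $r$-colored tournament and join each copy to all later ones by edges of a new color. This shows that $\mu_{k,r+1} \le k^{-k}\mu_{k,r}$, so the quantity in question is non-increasing in $r$.

With two colors, a refinement of the method leaves only a linear error.

\begin{thm}
  \label{thm:two}
  For all $k$ and $n$, we have $w_{k,2}(n) \ge t_{k,2}(n)/k$.
\end{thm}

We stress that these are estimates. We do not determine $h_{k,r}(n)$ or $w_{k,r}(n)$ exactly for $\ell \ge 1$, and our theorems do not contain the exact result of~\cite{SaSu15}.

\subsection{Posets and sequences of vectors}

Given a poset, direct each comparable pair upwards and give it color $1$. Direct the remaining pairs arbitrarily and give them color $2$. The homogeneous configurations are then the chains and the antichains with $k+1$ elements. A disjoint union of $k$ chains of nearly equal lengths has $t_{k,2}(n)$ of them. Thus~\eqref{eq:uniform} solves the poset problem of~\cite{SaSu15} up to a subexponential factor, with no assumption on $n$ or on the order dimension.

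\begin{cor}
  \label{cor:posets}
  The minimum number of chains and antichains with $k+1$ elements in an $n$-element poset is $t_{k,2}(n) \cdot e^{-O(\sqrt{k \log k})}$.
\end{cor}

Transitivity plays no role here. The same bound holds for the number of $k$-walks plus the number of independent $(k+1)$-sets in any oriented graph.

Call a sequence of vectors in $\RR^d$ \emph{monotone} if it is monotone in each coordinate. By a theorem of de Bruijn (see~\cite{Kr53}), any $k^{2^d}+1$ vectors contain a monotone subsequence of length $k+1$. If we color each pair of terms by the set of coordinates in which the later term is smaller, then every monochromatic $k$-walk is a monotone subsequence. The construction leading to~\eqref{eq:upper}, with $r = 2^d$, arises in this way. To see this, enumerate $\{-1,1\}^d$ as $e_1, \ldots, e_r$, and represent the $x_r$th vertex of the part $(x_1, \ldots, x_{r-1})$ by the vector $\sum_c x_c M^{r-c} e_c$, where $M$ is large. We obtain the following.

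\begin{cor}
  \label{cor:vectors}
  The minimum number of monotone subsequences of length $k+1$ in a sequence of $n$ vectors in $\RR^d$ is $t_{k,2^d}(n) \cdot e^{-O(\sqrt{k(d + \log k)})}$. For $d=1$, it is at least $t_{k,2}(n)/k$.
\end{cor}

\subsection{Outline of the paper}

Section~\ref{sec:levels} introduces a family of decompositions of a directed graph into levels, and Section~\ref{sec:aux} contains three auxiliary lemmas. The strategy of the proofs is explained in Section~\ref{sec:outline}. In Section~\ref{sec:key}, we prove an inequality from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:proof}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Decomposition into levels}
\label{sec:levels}

We write $\NN = \{0, 1, 2, \ldots\}$, and $|\alpha|$ for the sum of the entries of a vector $\alpha$. Let $D$ be a directed graph with vertex set $V$ and let $\alpha \in \NN^k$. Set $V_0 = V$ and, for $i \in [k]$,
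\[
V_i = \{v \in V_{i-1} \colon \text{$v$ has more than $\alpha_i$ in-neighbors in $V_{i-1}$}\}.
\]
The \emph{level} of $v$ with respect to $\alpha$ is the largest $i \in \{0, \ldots, k\}$ such that $v \in V_i$. We shall use two features of this definition.
\begin{enumerate}[(L1)]
\item The set $V_i$ depends only on $\alpha_1, \ldots, \alpha_i$.
\item For $i<k$, a vertex of $V_i$ has level $i$ if and only if it has at most $\alpha_{i+1}$ in-neighbors in $V_i$.
\end{enumerate}

If $D$ is a poset and $\alpha = 0$, this is the decomposition of Mirsky~\cite{Mi71}, which was the starting point of~\cite{SaSu15}. Labeling vertices by their levels in each color is the idea behind Seidenberg's proof~\cite{Se59} of the Erd\H{o}s--Szekeres theorem, and Suk and Zeng~\cite{SuZe} used a robust version of such labels, with a fixed threshold, to prove a positive fraction theorem. We gain by using all threshold vectors at once. This is possible because different vectors account for different walks, in the same way as different monomials account for different points in the lex game of~\cite{FeRaRo06}.

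\begin{lemma}
  \label{lemma:walks}
  For every vertex $v$ and every $i \in \{0, \ldots, k\}$, the number of $(\alpha_1, \ldots, \alpha_i) \in \NN^i$ for which $v \in V_i$ is at most the number of $i$-walks that end at $v$.
\end{lemma}
\begin{proof}
  We use induction on $i$. For $i=0$, both numbers equal one. Let $i \ge 1$ and fix $\alpha_1, \ldots, \alpha_{i-1}$. The number of $\alpha_i \in \NN$ for which $v \in V_i$ is at most the number of in-neighbors of $v$ in $V_{i-1}$. Summing over $\alpha_1, \ldots, \alpha_{i-1}$, we see that the number to be estimated is at most
  \[
  \sum_{u \to v} \big|\{(\alpha_1, \ldots, \alpha_{i-1}) \colon u \in V_{i-1}\}\big|.
  \]
  By induction, the term of $u$ is at most the number of $(i-1)$-walks that end at $u$.
\end{proof}

\section{Auxiliary lemmas}
\label{sec:aux}

Our first lemma allows us to replace an arbitrary orientation by an acyclic one. For tournaments, it is a form of Landau's inequalities for score sequences~\cite{La53}. We write $d^-(v)$ for the in-degree of $v$, and we call $\varphi \colon \NN \to \RR$ convex if $\varphi(x+1) - \varphi(x)$ is non-decreasing in $x$.

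\begin{lemma}
  \label{lemma:acyclic}
  Let $D$ be an oriented graph and, for each vertex $v$, let $\varphi_v \colon \NN \to \RR$ be convex. The vertices can be ordered so that, if $b(v)$ is the number of neighbors of $v$ that precede $v$, then
  \[
  \sum_v \varphi_v(d^-(v)) \le \sum_v \varphi_v(b(v)).
  \]
\end{lemma}
\begin{proof}
  Let $a_v = \varphi_v(d^-(v)+1) - \varphi_v(d^-(v))$ and order the vertices so that $a_v$ is non-decreasing. An edge $uv$ contributes $\max\{a_u, a_v\}$ to $\sum_v a_v b(v)$, and it contributes $a_u$ or $a_v$ to $\sum_v a_v d^-(v)$. Hence, by convexity,
  \[
  \sum_v \big[\varphi_v(b(v)) - \varphi_v(d^-(v))\big] \ge \sum_v a_v \big[b(v) - d^-(v)\big] \ge 0. \qedhere
  \]
\end{proof}

Fix $p \in (0,1)$ and let $q = 1-p$. A random vector $\alpha \in \NN^k$ is \emph{$p$-geometric} if its entries are independent and $\Pr(\alpha_i \ge x) = q^x$ for all $x \in \NN$. Thus $\alpha$ takes the value $a$ with probability $p^k q^{|a|}$. Define
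\[
F(N) = \max\{\Pr(\alpha \in A) \colon A \subseteq \NN^k,\ |A| \le N\}.
\]
This function is non-decreasing, $F(0) = 0$, and for each $t \in \NN$,
\begin{equation}
  \label{eq:F}
  F(N) \le \Pr(|\alpha| < t) + N p^k q^t.
\end{equation}

The second lemma is a counting version of the Caro--Wei bound~\cite{Ca79, We81}. Its proof combines the usual sampling argument with the encoding of independent sets due to Kleitman and Winston~\cite{KlWi82}.

\begin{lemma}
  \label{lemma:CW}
  Let $D$ be an oriented graph in which each vertex $v$ lies in at most $N(v)$ independent sets of size $k+1$. Then
  \[
  \sum_v \big(1 - F(N(v))\big) \, q^{d^-(v)} \le \frac{k}{p}.
  \]
\end{lemma}
\begin{proof}
  The functions $x \mapsto (1-F(N(v)))q^x$ are convex. By Lemma~\ref{lemma:acyclic}, we may therefore assume that the vertices are ordered and that $d^-(v)$ is the number of earlier neighbors of $v$.

  Mark each vertex independently with probability $p$ and scan the vertices in order. At the moment when $v$ is scanned, call it \emph{free} if fewer than $k$ vertices have been selected so far and none of them is adjacent to $v$. Select $v$ if it is free and marked. Whether $v$ is free depends only on the marks of earlier vertices, and at most $k$ vertices are ever selected. Hence
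  \[
  p \sum_v \Pr(\text{$v$ is free}) \le k,
  \]
  and it suffices to show that $v$ is free with probability at least $(1-F(N(v)))q^{d^-(v)}$.

  With probability $q^{d^-(v)}$, no earlier neighbor of $v$ is marked. Condition on this event. The selections made before $v$ is scanned are then those made by the same procedure on the set $U$ of earlier non-neighbors of $v$, and $v$ is free unless this procedure selects $k$ vertices of $U$.

  Let $S = \{s_1 < \dots < s_k\} \subseteq U$ be a possible outcome. Let $a_i(S)$ be the number of free vertices of $U$ that are passed over after $s_{i-1}$ and before $s_i$; for $i=1$, we count from the start. The outcome $S$ has probability $p^k q^{|a(S)|}$. The vector $a(S)$ determines $s_1, s_2, \ldots, s_k$ in turn, so different outcomes have different vectors. Finally, $S \cup \{v\}$ is independent, so there are at most $N(v)$ such outcomes. Their total probability is thus at most $F(N(v))$.
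\end{proof}

The third lemma is a standard tail estimate.

\begin{lemma}
  \label{lemma:tail}
  Let $\alpha$ be $p$-geometric, let $m = \Ex|\alpha| = kq/p$, and let $\eta > 0$. Then
  \[
  \Pr\big(|\alpha| \le (1-\eta)m\big) \le \exp\left(-\eta^2 \min\{m,k\}/6\right).
  \]
\end{lemma}
\begin{proof}
  Let $u = m/k$, so that $\Ex\alpha_i = u$ and $\Ex\alpha_i^2 = u+2u^2$. Since $e^{-y} \le 1 - y + y^2/2$ for $y \ge 0$, every $\theta > 0$ satisfies
  \[
  \Ex e^{-\theta|\alpha|} \le \exp\left(-\theta m + \theta^2 m(1+2u)/2\right).
  \]
  Markov's inequality with $\theta = \eta/(1+2u)$ bounds the probability by $\exp(-\eta^2 m/(2+4u))$. It remains to note that $m/(1+2u) \ge \min\{m,k\}/3$.
\end{proof}

\section{Outline of the proof}
\label{sec:outline}

Suppose first that we count walks in all $r$ colors. Choose thresholds for each color and label every vertex by its $r$ levels. If there are few monochromatic walks, then Lemma~\ref{lemma:walks} shows that few vertices reach level $k$ in any color. The other vertices fall into $k^r$ cells, and we want to show that the cells are small.

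Fixed thresholds are too weak for this. If all of them equal $u$, then a cell can have about $ru$ vertices, and a vertex of level $k$ is only known to end about $u^k$ walks. Geometric thresholds with mean $u$ improve both estimates. First, a vertex passes the $r$ tests that define a cell with probability $q^x$, where $x$ is its \emph{total} in-degree over all colors. The expected size of a cell is therefore at most $1 + q + q^2 + \dots = u+1$, whatever the number of colors. Second, for large $u$, a geometric vector is spread over about $(eu)^k$ values, and each value accounts for a different walk. This supplies the factor $e^k$ that averaging misses. Cliques in the last color are handled by Lemma~\ref{lemma:CW}, which does the work of the $k$ levels of that color.

The remaining loss comes from the fluctuations of $|\alpha|$. For two colors, we avoid it by conditioning on the sum of the thresholds and letting the colors share them in opposite orders. This works for only half of the cells, but the other half can be reached by reversing the tournament.

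\section{The key inequality}
\label{sec:key}

Consider an $r$-colored tournament on a set $V$ of $n$ vertices. For $c<r$, let $N_c(v)$ be the number of $k$-walks in color $c$ that end at $v$. Let $N_r(v)$ be the number of $(k+1)$-sets that contain $v$ and have all their edges in color $r$.

\begin{lemma}
  \label{lemma:key}
  For every $p \in (0,1)$,
  \[
  n \le \frac{k^r}{p} + \sum_{v \in V} \sum_{c=1}^r F(N_c(v)).
  \]
\end{lemma}
\begin{proof}
  Let $\alpha^1, \ldots, \alpha^{r-1}$ be independent $p$-geometric vectors. For $c<r$, let $V_0^c \supseteq \dots \supseteq V_k^c$ be the sets obtained by applying the definition of Section~\ref{sec:levels} to $\alpha^c$ and the edges of color $c$. By Lemma~\ref{lemma:walks},
  \begin{equation}
    \label{eq:exit}
    \Pr(v \in V_k^c) \le F(N_c(v)).
  \end{equation}

  Let $I = \{0, \ldots, k-1\}^{r-1}$. For $i \in I$, let $Z_i$ be the set of vertices that have level $i_c$ in color $c$ for every $c<r$. Write $\theta(v) = 1 - F(N_r(v))$. We claim that
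  \begin{equation}
    \label{eq:cell}
    \sum_{v \in V} \theta(v) \Pr(v \in Z_i) \le \frac{k}{p} \qquad \text{for every $i \in I$}.
  \end{equation}
  To prove this, condition on $\alpha^c_1, \ldots, \alpha^c_{i_c}$ for all $c<r$. By (L1), this determines the set $Q = \bigcap_{c<r} V^c_{i_c}$, which contains $Z_i$. For $v \in Q$, let $x_c(v)$ be the number of in-neighbors of $v$ in $V^c_{i_c}$ in color $c$. By (L2), $v \in Z_i$ if and only if $\alpha^c_{i_c+1} \ge x_c(v)$ for all $c<r$. These $r-1$ thresholds are independent of each other and of the conditioning. Hence the conditional probability that $v \in Z_i$ is
  \[
  q^{x_1(v) + \dots + x_{r-1}(v)} \le q^{d^-(v)},
  \]
  where $d^-(v)$ is the in-degree of $v$ in the oriented graph $D$ formed by the edges of colors $1, \ldots, r-1$ inside $Q$. The independent sets of $D$ are cliques of color $r$, so $v$ lies in at most $N_r(v)$ independent sets of size $k+1$. Lemma~\ref{lemma:CW} now gives~\eqref{eq:cell} conditionally, and hence also unconditionally.

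  Each vertex lies in some $V_k^c$ or in exactly one $Z_i$. Using~\eqref{eq:exit} and $\sum_i \Pr(v \in Z_i) \le 1$, we get
  \[
  1 \le \sum_{c<r} \Pr(v \in V_k^c) + \sum_{i \in I} \Pr(v \in Z_i) \le \sum_{c=1}^{r} F(N_c(v)) + \theta(v) \sum_{i \in I} \Pr(v \in Z_i).
  \]
  Sum this over $v$ and apply~\eqref{eq:cell} to each of the $k^{r-1}$ elements of $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix an $r$-colored tournament with $n$ vertices, and let $H$ be the number of its homogeneous configurations. Letting $p \to 1$ in Lemma~\ref{lemma:key} shows that a tournament without such configurations has at most $k^r$ vertices. Deleting one vertex from each configuration thus gives
\begin{equation}
  \label{eq:trivial}
  H \ge n - k^r.
\end{equation}
Write $T = t_{k,r}(n)$. We have $t_{k,r}(k^r) = 0$, and adding a vertex to a part of size $x$ increases the sum in~\eqref{eq:upper} by $\binom{x}{k}$. Since $k^{r-1}(k+\ell) < n \le k^{r-1}(k+\ell+1)$,
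\begin{equation}
  \label{eq:t-upper}
  T \le (n-k^r)\binom{k+\ell}{k} \le k^{r-1}(\ell+1)\binom{k+\ell}{k}.
\end{equation}

Assume from now on that $\ell \ge 1$, and set
\[
m = \ell - \frac{\ell}{k} \ge \frac{\ell}{2}
\qquad \text{and} \qquad
p = \frac{k}{k+m}.
\]
A $p$-geometric vector $\alpha$ then has $\Ex|\alpha| = m$. Moreover, $k^r/p = k^{r-1}(k+m)$, and therefore
\begin{equation}
  \label{eq:surplus}
  n - \frac{k^r}{p} \ge k^{r-2}\ell
  \qquad \text{and} \qquad
  \frac{n - k^r/p}{n} \ge \frac{\ell}{k(k+\ell)} \ge \frac{1}{2k^2}.
\end{equation}
Each homogeneous configuration is counted at most $k+1$ times in $\sum_{v,c} N_c(v)$. Thus Lemma~\ref{lemma:key} and~\eqref{eq:F} imply that, for every $t \in \NN$,
\begin{equation}
  \label{eq:master}
  n - \frac{k^r}{p} \le rn \cdot \Pr(|\alpha| < t) + (k+1) H p^k q^t.
\end{equation}
We shall use this once with $t=0$ and once with $t$ slightly below $m$.

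\subsection{A bound that is independent of $r$}

\begin{claim}
  \label{claim:crude}
  We have $\log(T/H) = O\big(s \log(5k/s)\big)$.
\end{claim}
\begin{proof}
  If $\ell \le k$, then $s = \ell$, and~\eqref{eq:trivial} and~\eqref{eq:t-upper} give
  \[
  \frac{T}{H} \le \binom{k+\ell}{\ell} \le \left(\frac{2ek}{\ell}\right)^{\ell}.
  \]
  Suppose that $\ell > k$, so that $s = k$. Taking $t=0$ in~\eqref{eq:master} and using~\eqref{eq:surplus}, we obtain $H \ge k^{r-2}\ell p^{-k}/(k+1)$. As $k+m \ge (1-1/k)(k+\ell)$,
  \[
  \binom{k+\ell}{k} \le \left(\frac{e(k+\ell)}{k}\right)^k \le \left(1-\frac{1}{k}\right)^{-k} \left(\frac{e}{p}\right)^k \le 4\left(\frac{e}{p}\right)^k.
  \]
  Together with~\eqref{eq:t-upper}, this yields $T/H \le 8k(k+1)e^k$.
\end{proof}

\subsection{The main bound}

Let $L = \log(4rk^2)$ and note that $L = \Theta(\log kr)$. If $s < 48L$, then $\min\{s, \log kr\} = \Theta(s)$ and the theorem follows from Claim~\ref{claim:crude}. We may therefore assume that $s \ge 48L$, and it remains to prove the following.

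\begin{claim}
  If $s \ge 48L$, then $\log(T/H) = O\big(\sqrt{sL} \cdot \log(5k/s)\big)$.
\end{claim}
\begin{proof}
  Let $\eta = \sqrt{12L/s}$, so that $1/k \le \eta \le 1/2$, and let $t = \lceil (1-\eta)m \rceil$. Then
  \begin{equation}
    \label{eq:t-range}
    \ell/4 \le t \le \ell \qquad \text{and} \qquad \ell - t \le (\eta + 1/k)\ell \le 2\eta\ell.
  \end{equation}
  Since $\min\{m,k\} \ge s/2$, Lemma~\ref{lemma:tail} gives
  \[
  \Pr(|\alpha| < t) \le \exp(-\eta^2 s/12) = \frac{1}{4rk^2}.
  \]
  By~\eqref{eq:surplus}, the first term on the right of~\eqref{eq:master} is thus at most half of the left-hand side. The binomial theorem gives $\binom{k+t}{k} p^k q^t \le 1$, and so
  \[
  H \ge \frac{k^{r-2}\ell}{2(k+1)} \binom{k+t}{k}.
  \]
  Comparing with~\eqref{eq:t-upper} and using~\eqref{eq:t-range}, we find that
  \[
  \frac{T}{H} \le 4k(k+1) \prod_{j=t+1}^{\ell} \left(1 + \frac{k}{j}\right) \le 4k(k+1) \exp\left(2\eta\ell \log\left(1 + \frac{4k}{\ell}\right)\right).
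  \]
  If $\ell \ge k$, then the exponent is at most $8\eta k = 8\sqrt{12sL}$. If $\ell \le k$, then it is at most $2\sqrt{12sL} \cdot \log(5k/s)$. The factor $4k(k+1)$ can be absorbed because $\log k = O\big(\sqrt{s}\log(5k/s)\big)$ for $1 \le s \le k$, as one sees by treating $s \le \sqrt{k}$ and $s > \sqrt{k}$ separately.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:two}}
\label{sec:two}

There is nothing to prove if $n \le k^2$. Otherwise, write $n = k(k+\ell) + b$ with $1 \le b \le k$, and let $\Delta = \binom{k+\ell}{k}$. Then
\begin{equation}
  \label{eq:t-two}
  t_{k,2}(n) = k\binom{k+\ell}{k+1} + b\Delta = \Delta \left( n - k^2\left(1 + \frac{\ell}{k+1}\right) \right).
\end{equation}
Fix a red/blue tournament with $n$ vertices. Choose $g$ uniformly at random from the $\Delta$ vectors in $\NN^{k+1}$ with $|g| = \ell$, and let
\[
g^+ = (g_1, g_2, \ldots, g_k) \qquad \text{and} \qquad g^- = (g_{k+1}, g_k, \ldots, g_2).
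\]
We assign four levels to each vertex $v$. In the given tournament, $i(v)$ is its red level with respect to $g^+$ and $j(v)$ is its blue level with respect to $g^-$. In the reversed tournament, $i'(v)$ is its red level with respect to $g^-$ and $j'(v)$ is its blue level with respect to $g^+$.

\subsection{Bounding the cells}

\begin{lemma}
  \label{lemma:triangle}
  Let $x, y \in \NN$ satisfy $x+y \le k-1$. The expected number of vertices $v$ with $(i(v), j(v)) = (x,y)$ is at most $1 + \ell/(k+1)$. The same holds for $(i'(v), j'(v))$.
\end{lemma}
\begin{proof}
  The second statement follows from the first by reversing the tournament and exchanging the colors. For the first, condition on the first $x$ and the last $y$ entries of $g$. By (L1), this determines the set $Q$ of vertices with $i(v) \ge x$ and $j(v) \ge y$. The remaining $k+1-x-y \ge 2$ entries are uniformly distributed subject to their sum. They include the next red threshold $g_{x+1}$ and the next blue threshold $g_{k+1-y}$, which are different entries.

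  Let $\varphi(z)$ be the conditional probability that $g_{x+1} \ge z$. For any $z_1, z_2 \in \NN$, the conditional probability that $g_{x+1} \ge z_1$ and $g_{k+1-y} \ge z_2$ is $\varphi(z_1+z_2)$. Indeed, after subtracting the lower bounds, both events correspond to the same set of nonnegative integer vectors. Moreover, $\varphi$ is convex, because the conditional probability that $g_{x+1} = z$ is non-increasing in $z$.

  By (L2), a vertex $v \in Q$ therefore has $(i(v), j(v)) = (x,y)$ with conditional probability at most $\varphi(d^-(v))$, where $d^-(v)$ is its in-degree, in both colors together, in the tournament induced by $Q$. By Lemma~\ref{lemma:acyclic},
  \[
  \sum_{v \in Q} \varphi(d^-(v)) \le \sum_{z=0}^{|Q|-1} \varphi(z) \le \sum_{z \ge 0} \varphi(z).
  \]
  The last sum is the conditional expectation of $1 + g_{x+1}$. Since $\Ex g_{x+1} = \ell/(k+1)$, the lemma follows.
\end{proof}

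\subsection{Counting the walks}

Call a pair $(g,v)$ \emph{good} if
\[
i(v) + j(v) \ge k \qquad \text{and} \qquad i'(v) + j'(v) \ge k-1.
\]
The first condition excludes $\binom{k+1}{2}$ values of $(i(v), j(v))$, and the second excludes $\binom{k}{2}$ values of $(i'(v), j'(v))$. These are $k^2$ values in all, and Lemma~\ref{lemma:triangle} applies to each of them. By~\eqref{eq:t-two}, there are at least $t_{k,2}(n)$ good pairs.

For $a \in [k]$, say that $(g,v)$ has \emph{red type $a$} if $i(v) \ge a$ and $i'(v) \ge k-a$, and define \emph{blue type $a$} in the same way using $j$ and $j'$. Every good pair has a type. This is clear if $i(v) = k$ or $j(v) = k$. Otherwise $i(v), j(v) \ge 1$, and since the four levels sum to at least $2k-1$, we have $i(v) + i'(v) \ge k$ or $j(v) + j'(v) \ge k$. We may then take $a = i(v)$ or $a = j(v)$, respectively.

Now fix $a$ and $v$. The condition $i(v) \ge a$ depends only on $g_1, \ldots, g_a$, and the condition $i'(v) \ge k-a$ depends only on $g_{a+2}, \ldots, g_{k+1}$. These $k$ entries determine $g$. By Lemma~\ref{lemma:walks}, the number of $g$ for which $(g,v)$ has red type $a$ is at most the number of red $a$-walks that end at $v$ times the number of red $(k-a)$-walks that start at $v$. The sum of these products over all $v$ is the number of red $k$-walks. The same argument applies to blue. Summing over $a \in [k]$, we conclude that the number of good pairs is at most $k$ times the number of monochromatic $k$-walks. This proves Theorem~\ref{thm:two}.

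\section{Concluding remarks}
\label{sec:remarks}

We have shown that $k^{r-1}$ disjoint cliques of nearly equal sizes minimize the number of monochromatic $k$-walks up to a factor of $e^{o(k)}$, provided that $\log r = o(k)$, and up to a factor depending only on $k$ in general. We expect that no factor is needed when $k$ is large.

\begin{conj}
  \label{conj:exact}
  For every $r$ and all sufficiently large $k$, we have $h_{k,r}(n) = t_{k,r}(n)$ for every $n$.
\end{conj}

With three or more colors, a proof would have to allow for a richer family of extremal colorings. For example, take $k$ copies of the construction for two colors, exchange the two colors in some of the copies, and join each copy to all later ones in a third color. If $k^2$ divides $n$, then the result has exactly $t_{k,3}(n)$ monochromatic $k$-walks, although they do not all have the same color. Our method treats the colors locally, cell by cell, and is not affected by such examples. Its main loss is caused by the fluctuations of the sums $|\alpha^c|$, and we do not know how to extend the argument of Section~\ref{sec:two} to three colors or to cliques.

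Finally, Corollary~\ref{cor:posets} suggests the same question for perfect graphs, since each perfect graph with more than $k^2$ vertices has a clique or an independent set of size $k+1$. The exact analogue of Conjecture~\ref{conj:exact} fails there for $k=2$: the line graph of $K_{3,3}$ has six triangles and six independent triples, whereas $t_{2,2}(9) = 14$. It would be interesting to decide whether cliques and independent sets of size $k+1$ always have total density at least $k^{-k}e^{-o(k)}$ in large perfect graphs.

\begin{thebibliography}{99}

\bibitem{BaHu15}
J.~Balogh, P.~Hu, B.~Lidick\'y, O.~Pikhurko, B.~Udvari, and J.~Volec, \emph{Minimum number of monotone subsequences of length 4 in permutations}, Combin. Probab. Comput. \textbf{24} (2015), 658--679.

\bibitem{BaCo16}
J.~de~Oliveira Bastos and L.~N. Coregliano, \emph{Packing densities of layered permutations and the minimum number of monotone sequences in layered permutations}, Discrete Math. Theor. Comput. Sci. \textbf{18} (2016), no.~2, \#7.

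\bibitem{Ca79}
Y.~Caro, \emph{New results on the independence number}, Technical report, Tel Aviv University, 1979.

\bibitem{Ch72}
V.~Chv\'atal, \emph{Monochromatic paths in edge-colored graphs}, J. Combin. Theory Ser. B \textbf{13} (1972), 69--70.

\bibitem{ErSz35}
P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{FeRaRo06}
B.~Felszeghy, B.~R\'ath, and L.~R\'onyai, \emph{The lex game and some applications}, J. Symbolic Comput. \textbf{41} (2006), 663--681.

\bibitem{Go59}
A.~W. Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

\bibitem{GyLe73}
A.~Gy\'arf\'as and J.~Lehel, \emph{A Ramsey-type problem in directed and bipartite graphs}, Period. Math. Hungar. \textbf{3} (1973), 299--304.

\bibitem{HeMa26}
M.~He, Y.~Mao, B.~Wei, and Q.~Zhao, \emph{Ramsey multiplicity for ordered graphs}, arXiv:2608.02299.

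\bibitem{KlWi82}
D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Kr53}
J.~B. Kruskal, \emph{Monotonic subsequences}, Proc. Amer. Math. Soc. \textbf{4} (1953), 264--274.

\bibitem{La53}
H.~G. Landau, \emph{On dominance relations and the structure of animal societies. III. The condition for a score structure}, Bull. Math. Biophys. \textbf{15} (1953), 143--148.

\bibitem{Mi71}
L.~Mirsky, \emph{A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly \textbf{78} (1971), 876--877.

\bibitem{My02}
J.~S. Myers, \emph{The minimum number of monotone subsequences}, Electron. J. Combin. \textbf{9} (2002), no.~2, \#R4.

\bibitem{SaSu15}
W.~Samotij and B.~Sudakov, \emph{On the number of monotone sequences}, J. Combin. Theory Ser. B \textbf{115} (2015), 132--163.

\bibitem{Se59}
A.~Seidenberg, \emph{A simple proof of a theorem of Erd\H{o}s and Szekeres}, J. London Math. Soc. \textbf{34} (1959), 352.

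\bibitem{SuZe}
A.~Suk and J.~Zeng, \emph{A positive fraction Erd\H{o}s--Szekeres theorem and its applications}, arXiv:2112.01750.

\bibitem{We81}
V.~K. Wei, \emph{A lower bound on the stability number of a simple graph}, Bell Laboratories Technical Memorandum, 1981.

\end{thebibliography}

\end{document}
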